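\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{The Sharp Extension Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\crho}{C^*_\rho}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\eb}{\mathcal{E}_B}
\newcommand{\tree}{\mathfrak{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A sharp extension theorem for partial translation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

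\begin{abstract}
Brodzki, Niblo and Wright gave sufficient conditions for two subspaces of a discrete group to determine a Toeplitz type extension of partial translation algebras. We give necessary and sufficient conditions, in every countable group, for this extension to exist and for it to be semisplit. For exact groups existence is decided by a combinatorial condition on finite patterns, and we show that this condition is insufficient in every non-exact group. Semisplitness is decided by an averaged form of almost invariance. As applications, a group is exact if and only if all the canonical quotient maps between its partial translation algebras are locally split, and it is amenable if and only if they are all semisplit.
\end{abstract}

\maketitle

\section{Introduction}

Brodzki, Niblo and Wright defined partial translation algebras in \cite{BNW1}. In \cite{BNW} they showed that the extensions of Toeplitz, Cuntz, Pimsner--Voiculescu and Lance are instances of a single Extension Theorem for these algebras. In this paper we replace the hypotheses of that theorem by necessary and sufficient conditions, and we determine exactly when the extension has a completely positive section. This leads to characterisations of exactness and of amenability.

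Throughout, $\Gamma$ is a countable group with a proper left-invariant metric. For $Y\subseteq\Gamma$ and $g\in\Gamma$, the partial isometry $T^Y_g$ of $\ell^2(Y)$ sends $\delta_y$ to $\delta_{yg^{-1}}$ if $yg^{-1}\in Y$, and to zero otherwise. These operators generate the \emph{partial translation algebra} $\crho(Y)$.

Let $B,X\subseteq\Gamma$ be non-empty, and let $H$ be the left stabiliser of $B$. A set is \emph{$H$-finite} if finitely many cosets $Hg$ cover it. In \cite{BNW} the algebra $\crho(B)$ is represented on a Hilbert $\crho(H)$-module $\eb$, whose compact operators form a subalgebra $\K(\eb)\cong\crho(H)\otimes\K(\ell^2(H\backslash B))$ of $\B(\ell^2(B))$. We ask when there is an exact sequence
\begin{equation}\tag{$*$}\label{ext}
0\longrightarrow\K(\eb)\longrightarrow\crho(B)\overset{\pi}{\longrightarrow}\crho(X)\longrightarrow0,\qquad \pi(T^B_g)=T^X_g,
\end{equation}
in which the first map is the inclusion. The Extension Theorem provides \eqref{ext} when $B$ is a proper subset of $X$, the group $H$ stabilises $X$, and $B$ is relatively deep and relatively $H$-almost invariant in $X$. We recall these terms in Section \ref{sec:proof}. We shall assume none of this, and instead compare the finite configurations in the two sets.

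\begin{definition}
A \emph{window} is a finite set $F\subseteq\Gamma$ containing $e$. The \emph{$F$-pattern} of $Y$ at a point $y\in Y$ is the subset $y^{-1}Y\cap F$ of $F$. We write $X\prec B$ if every pattern which occurs in $X$ occurs in $B$. A \emph{defect} is a pattern which occurs in $B$ but not in $X$. We say that $B$ has an \emph{isolated defect over $X$} if $X\prec B$, there is at least one defect, and each defect occurs only on an $H$-finite subset of $B$.
\end{definition}

For $Z\subseteq\Gamma$ we denote by $Z_F$ the set of points of $Z$ whose $F$-pattern occurs in $X$. In non-exact groups it is also necessary to count patterns with weights.

\begin{definition}
Let $S$ be a window. The \emph{$S$-correlation} of a finitely supported unit vector $\xi\in\ell^2(Y)$ is the finite array
\[
c_S(\xi)_{P,g}=\sum_{y\,:\,y^{-1}Y\cap S=P}\xi(yg)\overline{\xi(y)},\qquad \{e,g\}\subseteq P\subseteq S.
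\]
The pair $B,X$ satisfies the \emph{correlation condition} if for all $S$ and $\delta>0$ there is a window $F$ with the following property: the $S$-correlations of vectors in $\ell^2(B)$ supported in $B_F$ lie within $\delta$ of the convex hull of the $S$-correlations of vectors in $\ell^2(X)$.
\end{definition}

Relative almost invariance implies that, far out in $H\backslash B$, the set $B$ agrees locally with the fixed set $X$. To describe completely positive sections we replace $X$ by a random set whose law varies slowly. The \emph{hull} $\Omega_X$ is the closure of $\{\gamma X\mid\gamma\in\Gamma\}$ in the compact space $\{0,1\}^\Gamma$ of subsets of $\Gamma$. Measures on $\Omega_X$ are given the norm of $C(\Omega_X)^*$.

\begin{definition}\label{def:average}
Let $Z\subseteq\Gamma$, let $S$ be a window and let $\delta>0$. A map $\nu\colon Z\to\Prob(\Omega_X)$ is \emph{$(S,\delta)$-accurate at $z\in Z$} if
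\begin{enumerate}
\item $\nu_z\{Y\mid Y\cap zS\neq Z\cap zS\}\leq\delta$, and
\item $\norm{\nu_z-\nu_{z'}}\leq\delta$ for all $z'\in Z\cap zS$.
\end{enumerate}
We say that $B$ is \emph{$H$-almost invariant in $X$ on average} if there is an $H$-equivariant map $\nu\colon B\to\Prob(\Omega_X)$ which, for all $S$ and $\delta$, is $(S,\delta)$-accurate outside an $H$-finite set.
\end{definition}

A surjection of unital $C^*$-algebras is \emph{semisplit} if it has a contractive completely positive section. The section can then be chosen unital and completely positive (u.c.p.). The surjection is \emph{locally split} if each finite dimensional operator system in the quotient has a u.c.p.\ lift. Our main result is the following.

\begin{maintheorem}
Let $B$ and $X$ be any non-empty subsets of a countable group $\Gamma$, and let $H$ be the left stabiliser of $B$.
\begin{enumerate}
\item The assignment $T^B_g\mapsto T^X_g$ extends to a $*$-homomorphism $\pi$ if and only if $X\prec B$.
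\item The extension \eqref{ext} exists if and only if $B$ has an isolated defect over $X$ and the correlation condition holds. If $B$ has property A, in particular if $\Gamma$ is exact, then the correlation condition can be omitted.
\item The extension \eqref{ext} exists and is semisplit if and only if $X\prec B$, there is a defect, and $B$ is $H$-almost invariant in $X$ on average.
\end{enumerate}
\end{maintheorem}

Here are some cases covered by the theorem.

\begin{enumerate}
\item \emph{The Extension Theorem of \cite{BNW}}: This is the case $\nu_b=\delta_X$ of part (3); see Corollary \ref{cor:BNW}.
\item \emph{Edges and interfaces in $\Z$}: Suppose that each pattern of $X\subseteq\Z$ recurs with bounded gaps. Let $B\notin\Omega_X$ agree with a member of $\Omega_X$ near $+\infty$, and with another member, or with the empty set, near $-\infty$. Then $B$ has an isolated defect, so $\crho(B)$ is an extension of $\crho(X)$ by the compact operators. If $X$ is not periodic then it has no relatively deep proper subset.
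\item \emph{Point defects in an arbitrary group}: Suppose that each pattern of $X$ occurs infinitely often, and that $B\notin\Omega_X$ differs from $X$ by a finite set. Each defect occurs finitely often, so $H$ is finite, and part (3) applies with $\nu_b=|H|^{-1}\sum_{h\in H}\delta_{hX}$.
\end{enumerate}

The conditions in the theorem are all different, and they can be separated inside prescribed groups.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item Every non-exact group contains a pair $B,X$ with an isolated defect for which \eqref{ext} is not exact.
\item Every non-exact group contains a pair for which \eqref{ext} is exact but not locally split.
\item Every group with a non-abelian free subgroup contains a pair for which \eqref{ext} is exact and locally split, but not semisplit.
\item Every non-amenable group contains a pair $X\prec B$ for which $\pi$ is not semisplit.
\end{enumerate}
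\end{theorem}

\begin{corollary}\label{cor:groups}
A countable group is exact if and only if \eqref{ext} is exact for every pair with an isolated defect, and also if and only if $\pi$ is locally split for every pair $X\prec B$. It is amenable if and only if $\pi$ is semisplit for every pair $X\prec B$.
\end{corollary}

For pairs $X\prec B$ whose defects are not isolated we also determine when $\ker\pi$ is generated by the defects (Proposition \ref{prop:correlation}) and when $\pi$ is locally split (Theorem \ref{thm:local}). For semisplitness in that generality we obtain only a necessary condition (Proposition \ref{prop:section}).

Finn-Sell \cite{FS} identified partial translation algebras with reduced groupoid $C^*$-algebras. Part (1) of the main theorem is elementary, and part (2) for exact groups could also be derived from the groupoid picture together with \cite{Exel}. The correlation condition is an analytic one: it is a concrete form of Fell's criterion for weak containment. The main work of the paper is in part (3), Theorem \ref{thm:local} and Theorem \ref{thm:examples}.

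The use of expanders to obstruct exactness is due to Higson, Lafforgue and Skandalis \cite{HLS}. Roe and Willett \cite{RW} showed that ghosts in the uniform Roe algebra detect non-exactness, and Wang and Zhang \cite{WZ} studied the related ideals using a partial property A. Theorem \ref{thm:examples}(1) finds the obstruction in the much smaller algebra of a single subset. Obstructing completely positive lifts by means of almost invariant vectors is an established idea; see for example \cite{ISW}. In parts (2)--(4) we pass to a convergent subsequence of mutually distant objects, a device borrowed from Junge and Pisier \cite{JP}. These constructions rely on theorems of Elek \cite{Elek} and Osajda \cite{Osajda}.

\section{Partial translation algebras and patterns}

We first decide when $\pi$ exists, and find the natural candidate for its kernel. We write $T(y,y')=\ip{T\delta_{y'},\delta_y}$ for matrix entries, and when convenient extend operators on $\ell^2(Y)$ by zero to $\ell^2(\Gamma)$.

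Let $\calr$ be the free complex algebra on symbols $t_g$, $g\in\Gamma$, with involution $t_g^*=t_{g^{-1}}$. For $a\in\calr$ let $a^Y$ be the result of substituting $T^Y_g$ for $t_g$. Since $(t_gt_g^*)^Y$ projects onto the points $y\in Y$ with $yg\in Y$, the element
\[
p_{F,P}=\prod_{g\in P}t_gt_g^*\prod_{g\in F\setminus P}(t_e-t_gt_g^*)
\]
gives the projection onto the points of $Y$ whose $F$-pattern is $P$.

A word $t_{g_1}\cdots t_{g_k}$ has entry $1$ at $(y,yg_1\cdots g_k)$ if $y,yg_1,yg_1g_2,\dots$ all lie in $Y$, and has no other non-zero entries. Hence for each $a\in\calr$ and each sufficiently large window $S$ there are scalars $\alpha(P,g)$, vanishing unless $\{e,g\}\subseteq P\subseteq S$, such that
\begin{equation}\label{eq:entries}
a^Y(y,yg)=\alpha(y^{-1}Y\cap S,g)\qquad\text{for all }Y\subseteq\Gamma,\ y,g\in\Gamma.
\end{equation}
We call $S$ a \emph{window for $a$}, and the $\alpha(P,g)$ the \emph{coefficients} of $a$. Every family of coefficients arises, from $a=\sum\alpha(P,g)p_{S,P}t_g$.

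\begin{proposition}\label{prop:map}
The following are equivalent:
\begin{enumerate}
\item $X\prec B$;
\item $X\in\Omega_B$;
\item $T^B_g\mapsto T^X_g$ extends to a $*$-homomorphism $\pi\colon\crho(B)\to\crho(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$: Fix $x\in X$. For each window $F$ there is $b\in B$ with $b^{-1}B\cap F=x^{-1}X\cap F$, and then $xb^{-1}B$ agrees with $X$ on $xF$.

$(2)\Rightarrow(3)$: The operators $a^{\gamma B}$ are unitarily equivalent to $a^B$, and by \eqref{eq:entries} $a^X$ is an entrywise limit of them. So $\norm{a^X}\leq\norm{a^B}$.

$(3)\Rightarrow(1)$: If $p_{F,P}^B=0$ then $p_{F,P}^X=0$.
\end{proof}

The map $\pi$ is surjective. Exchanging $B$ and $X$, we see that it is injective exactly when there is no defect. For $T\in\crho(B)$ and $Z\in\Omega_B$ we write $T^Z$ for the image of $T$ in $\crho(Z)$, with $T^\emptyset=0$. Its entries are continuous in $Z$ and satisfy $T^{\gamma Z}(\gamma y,\gamma y')=T^Z(y,y')$. We use the same notation with $X$ in place of $B$.

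For the rest of this section assume that $X\prec B$. Let $J\subseteq\ker\pi$ be the closed ideal of $\crho(B)$ generated by the projections of the defects. Let $q_F$ be the projection onto $\ell^2(B_F)$. Then $1-q_F\in J$, and $q_F$ decreases as $F$ increases. From the definition,
\begin{equation}\label{eq:shift}
b\in B_F,\quad bg\in B,\quad gE\subseteq F\quad\Longrightarrow\quad bg\in B_E
\end{equation}
for any windows $E,F$.

\begin{lemma}\label{lem:unit}
The projections $1-q_F$ form an approximate unit for $J$. Consequently $\ker\pi=J$ if and only if $\lim_F\norm{q_Fa^B}\leq\norm{a^X}$ for all $a\in\calr$.
\end{lemma}

\begin{proof}
The elements $T$ with $\norm{q_FT}\to0$ form a closed right ideal containing the generators of $J$. By \eqref{eq:shift} we have $q_FT^B_g=q_FT^B_gq_E$ when $gE\subseteq F$, so it is also a left ideal, and it contains $J$. It follows that $\lim_F\norm{q_Fa^B}$ is the norm of $a^B$ in $\crho(B)/J$.
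\end{proof}

\begin{proposition}\label{prop:correlation}
We have $\ker\pi=J$ if and only if the correlation condition holds.
\end{proposition}

\begin{proof}
If $S$ is a window for $a$ then $\ip{a^Y\xi,\xi}=\sum\alpha(P,g)c_S(\xi)_{P,g}$. Now $\norm{q_Fa^B}^2$ is the supremum of $\ip{(aa^*)^B\xi,\xi}$ over unit vectors with finite support in $B_F$. So the correlation condition, applied to a window for $aa^*$, gives $\lim_F\norm{q_Fa^B}^2\leq\norm{a^X}^2$.

Suppose that the condition fails for $S$. Then there are windows $F_n$ increasing to $\Gamma$, and unit vectors $\xi_n$ supported in $B_{F_n}$, such that $c_S(\xi_n)$ converges to a point outside the closed convex hull of the $S$-correlations from $X$. A separating real linear functional provides a self-adjoint $a\in\calr$ with
\[
\lim_n\ip{a^B\xi_n,\xi_n}>\sup\{\ip{a^X\eta,\eta}\mid\eta\in\ell^2(X),\ \norm{\eta}=1\}.
\]
After adding a large multiple of $t_e$ to $a$, the right hand side is $\norm{a^X}$. The left hand side is at most $\lim_F\norm{q_Fa^B}$, so $\ker\pi\neq J$.
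\end{proof}

Even when the kernel is larger than $J$, its elements have small entries away from the defects.

\begin{lemma}\label{lem:ghost}
For $T\in\ker\pi$ and $\eta>0$ there is a window $F$ such that $|T^Z(z,z')|\leq\eta$ for all $Z\in\Omega_B$, $z\in Z_F$ and $z'\in Z$.
\end{lemma}

\begin{proof}
Choose $a$ with $\norm{T-a^B}\leq\eta/2$, and let $F$ be a window for $a$. Then $\norm{a^X}\leq\eta/2$ and $\norm{T^Z-a^Z}\leq\eta/2$. For $z\in Z_F$, every entry in row $z$ of $a^Z$ is an entry of $a^X$, by \eqref{eq:entries}.
\end{proof}

\section{The ideal $J$ for subspaces with an isolated defect}

In this section we compare $J$ with $\K(\eb)$. For $b,c\in B$ let $e_{b,c}$ be the operator which sends $\delta_{hc}$ to $\delta_{hb}$ for all $h\in H$, and kills the other basis vectors. When operators on $\eb$ are realised on $\ell^2(B)$ as in \cite[Section 3]{BNW}, the algebra $\K(\eb)$ is the closed span of the $e_{b,c}$. This may be taken as its definition here. A transversal for $H$ in $B$ identifies it with $\crho(H)\otimes\K(\ell^2(H\backslash B))$.

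\begin{proposition}\label{prop:ideal}
Let $X\prec B$. If $B$ has an isolated defect over $X$ then $J=\K(\eb)$, and a subset of $B$ is $H$-finite if and only if it is disjoint from some $B_F$. Conversely, if $\ker\pi=\K(\eb)$ then $B$ has an isolated defect over $X$.
\end{proposition}

\begin{proof}
The set on which a pattern occurs in $B$ is $H$-invariant. So if $B$ has an isolated defect, each generator of $J$ is a finite sum of projections $e_{b,b}$. As $\K(\eb)$ is stable under multiplication by the $T^B_g$ on both sides, $J\subseteq\K(\eb)$.

Take a defect, occurring on the distinct cosets $Hb_1,\dots,Hb_n$. The sets $b_i^{-1}B$ are distinct, because $H$ is the full stabiliser. Hence for a large window $E$ the $E$-pattern at $b_1$ is a defect occurring precisely on $Hb_1$. Thus $e_{b_1,b_1}\in J$, and
\[
e_{b,c}=T^B_{b^{-1}b_1}\,e_{b_1,b_1}\,T^B_{b_1^{-1}c}\in J.
\]
Each $B\setminus B_F$ is $H$-finite, since there are finitely many $F$-patterns. By \eqref{eq:shift}, a coset $Hb\subseteq B$ misses $B_F$ once $F\supseteq b^{-1}b_1E$.

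Now suppose that $\ker\pi=\K(\eb)$. This is non-zero, so there is a defect. The diagonal entries of an element of $\K(\eb)$ define a function vanishing at infinity on $H\backslash B$. Applying this to its projection, we see that each defect occurs on an $H$-finite set.
\end{proof}

\section{Completely positive sections}

We now show that completely positive lifts and accurate families of measures can be converted into one another. The main theorem will follow.

\subsection{Measures and completely positive maps}

\begin{lemma}\label{lem:tocp}
To each $\nu\colon B\to\Prob(\Omega_X)$ there is associated a completely positive contraction $\Phi\colon\crho(X)\to\B(\ell^2(B))$ with the following properties. Let $a\in\calr$ have window $S$ and coefficients bounded by $M$. Then the entry of $\Phi(a^X)-a^B$ at $(b,c)$ vanishes unless $c\in bS$, and has modulus at most $4M\delta$ if $\nu$ is $(S,\delta)$-accurate at $b$. If $\nu$ is $H$-equivariant then the range of $\Phi$ commutes with left translation by $H$.
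\end{lemma}

\begin{proof}
Choose a probability measure $\mu$ with respect to which every $\nu_b$ is absolutely continuous, and put $\xi_b=(d\nu_b/d\mu)^{1/2}$. The algebra $\crho(X)$ acts on $L^2(\Omega_X,\mu;\ell^2(\Gamma))$, with $T$ acting as $T^Y$ in the fibre over $Y$. Let $\Phi$ be the compression of this representation by the isometry $\delta_b\mapsto\xi_b\otimes\delta_b$. Then
\[
\Phi(T)(b,c)=\int T^Y(b,c)\,d\nu_{b,c}(Y),\qquad\text{where }\nu_{b,c}=\xi_b\xi_c\,\mu.
\]
The measure $\nu_{b,c}$ depends only on $\nu_b$ and $\nu_c$, and not on $\mu$, which gives the last assertion. The vanishing statement follows from \eqref{eq:entries}.

The measure $\nu_{b,c}$ has mass at most $1$ and dominates $\min(\nu_b,\nu_c)$. So if $\nu$ is $(S,\delta)$-accurate at $b$ and $c\in B\cap bS$, it gives mass at least $1-2\delta$ to the set of $Y$ agreeing with $B$ on $bS$, and at most $2\delta$ to the complement. On the first set $a^Y(b,c)=a^B(b,c)$. This gives the bound $4M\delta$.
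\end{proof}

For the other direction, given $f\in C(\Omega_X)$ and $z\in\Gamma$, let $M_z(f)$ be the diagonal operator on $\ell^2(X)$ with entry $f(zx^{-1}X)$ at $x$. For locally constant $f$ this is a linear combination of pattern projections. So $M_z$ is a unital $*$-homomorphism into $\crho(X)$. Comparing entries at $(x,xg)$ shows that
\begin{equation}\label{eq:covariance}
M_z(f)\,T^X_g=T^X_g\,M_{zg}(f).
\end{equation}

\begin{lemma}\label{lem:tomeasures}
Let $\Psi\colon\crho(X)\to\B(\ell^2(Z))$ be u.c.p., and define $\nu\colon Z\to\Prob(\Omega_X)$ by $\int f\,d\nu_z=\Psi(M_z(f))(z,z)$. Let $S$ be a window and $z\in Z$. Suppose that for all $a\in\{t_g,t_gt_g^*\mid g\in S\}$ the entries in row $z$ of $\Psi(a^X)-a^Z$ have modulus at most $\eta$. Then $\nu$ is $(S,\delta)$-accurate at $z$, where $\delta=\max\{|S|\eta,2\sqrt{2\eta}\}$.
\end{lemma}

\begin{proof}
Let $g\in S$. If $f$ is the indicator function of $\{Y\mid zg\in Y\}$ then $M_z(f)=(t_gt_g^*)^X$. So the $\nu_z$-probability that $Y$ and $Z$ disagree at $zg$ is at most $\eta$. This gives the first condition.

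For the second, let $zg\in Z$ and write $\Psi=V^*\varrho(\cdot)V$ by Stinespring's theorem. Put $\zeta=V\delta_z$, $\zeta'=V\delta_{zg}$ and $U=\varrho(T^X_g)$. Then $\operatorname{Re}\ip{U\zeta',\zeta}\geq1-\eta$, so $\norm{U\zeta'-\zeta}$ and $\norm{U^*\zeta-\zeta'}$ are at most $\sqrt{2\eta}$. By \eqref{eq:covariance},
\[
\ip{\varrho(M_z(f))U\zeta',\zeta}=\ip{\varrho(M_{zg}(f))\zeta',U^*\zeta}.
\]
For $\norm{f}\leq1$ the two sides are within $\sqrt{2\eta}$ of $\int f\,d\nu_z$ and $\int f\,d\nu_{zg}$ respectively.
\end{proof}

\subsection{Local and global sections}

\begin{definition}
We say that $B$ has \emph{property A over $X$} if for all $S$ and $\delta$ there are a window $F$ and a map $\nu\colon B\to\Prob(\Omega_X)$ which is $(S,\delta)$-accurate at every point of $B_F$.
\end{definition}

We use the theorem of Effros and Haagerup \cite{EH}, \cite[Theorem C.4]{BO}: an extension with unital middle term is locally split if and only if it remains exact after taking the minimal tensor product with any $C^*$-algebra.

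\begin{theorem}\label{thm:local}
Let $X\prec B$. Then $\pi$ is locally split if and only if $B$ has property A over $X$. In this case $\ker\pi=J$.
\end{theorem}

\begin{proof}
Suppose that $B$ has property A over $X$. Let $\mathcal D$ be a $C^*$-algebra and take finitely many $a_i\in\calr$ and $d_i\in\mathcal D$. Let $S$ be a window for all the $a_i$, and $M$ a bound for their coefficients. Given $\delta$, choose $F$ and $\nu$ as in the definition. Lemma \ref{lem:tocp} gives $\norm{q_F(\Phi(a_i^X)-a_i^B)}\leq4M|S|\delta$. Since $\Phi$ is completely contractive and $\delta$ is arbitrary,
\[
\lim_F\Big\|\sum q_Fa_i^B\otimes d_i\Big\|\leq\Big\|\sum a_i^X\otimes d_i\Big\|.
\]
By Lemma \ref{lem:unit} the left hand side is the norm of $\sum a_i^B\otimes d_i$ modulo $J\otimes\mathcal D$. Hence $\ker(\pi\otimes\mathrm{id})=J\otimes\mathcal D$. So $\ker\pi=J$ and $\pi$ is locally split.

Conversely, suppose that $\pi$ is locally split, and fix $S$ and $\delta$. Choose a u.c.p.\ lift of the operator system generated by the $a^X$ for $a\in\{t_g,t_gt_g^*\mid g\in S\}$. By Arveson's theorem it extends to a u.c.p.\ map $\Psi\colon\crho(X)\to\B(\ell^2(B))$. For these finitely many $a$ we have $\Psi(a^X)-a^B\in\ker\pi$. Lemmas \ref{lem:ghost} and \ref{lem:tomeasures}, with $Z=B$, now provide $F$ and $\nu$.
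\end{proof}

The space $B$ has Yu's property A if for all $S$ and $\delta$ there are a symmetric window $L$ and measures $\eta_b\in\Prob(B\cap bL)$, $b\in B$, with $\norm{\eta_b-\eta_c}\leq\delta$ for $c\in B\cap bS$. This property passes to subspaces, and $\Gamma$ has it if and only if $\Gamma$ is exact \cite{Ozawa}, \cite[Chapter 5]{BO}.

\begin{lemma}\label{lem:A}
If $B$ has property A then it has property A over every $X$.
\end{lemma}

\begin{proof}
Take $L$ and $\eta$ as above. For $c\in B_{LS}$ choose a translate $Y_c$ of $X$ agreeing with $B$ on $cLS$, and for other $c\in B$ put $Y_c=X$. Let $\nu_b=\sum_c\eta_b(c)\delta_{Y_c}$ and $F=LLS$. Condition (2) of Definition \ref{def:average} is inherited from $\eta$. If $b\in B_F$ and $\eta_b(c)>0$ then $c\in B_{LS}$ by \eqref{eq:shift}, and $bS\subseteq cLS$. So $Y_c$ agrees with $B$ on $bS$, which gives condition (1).
\end{proof}

A global section yields measures for all members of the hull of $B$ at once.

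\begin{proposition}\label{prop:section}
Let $X\prec B$ and suppose that $\pi$ is semisplit. Then there are maps $\nu^Z\colon Z\to\Prob(\Omega_X)$, for $Z\in\Omega_B$, such that
\begin{enumerate}
\item $\nu^{\gamma Z}_{\gamma z}=\gamma_*\nu^Z_z$ for all $\gamma\in\Gamma$;
\item for fixed $z$, the map $Z\mapsto\nu^Z_z$ is weak-$*$ continuous where defined;
\item for all $S$ and $\delta$ there is a window $F$ such that every $\nu^Z$ is $(S,\delta)$-accurate on $Z_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be a u.c.p.\ section and put $\int f\,d\nu^Z_z=\sigma(M_z(f))^Z(z,z)$. This is continuous in $Z$, and (1) follows from $M_{\gamma z}(f)=M_z(f\circ\gamma)$. Since $\sigma(a^X)-a^B\in\ker\pi$ for all $a$, Lemmas \ref{lem:ghost} and \ref{lem:tomeasures} give (3).
\end{proof}

\subsection{The extension theorem}\label{sec:proof}

\begin{proof}[Proof of the Sharp Extension Theorem]
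Part (1) is Proposition \ref{prop:map}. By Proposition \ref{prop:ideal}, the extension \eqref{ext} exists if and only if $B$ has an isolated defect and $\ker\pi=J$. So part (2) follows from Proposition \ref{prop:correlation}, Lemma \ref{lem:A} and Theorem \ref{thm:local}.

Suppose that \eqref{ext} exists and is semisplit. Then $B$ has an isolated defect, so each $B\setminus B_F$ is $H$-finite. The map $\nu^B$ of Proposition \ref{prop:section} is $H$-equivariant, and shows that $B$ is $H$-almost invariant in $X$ on average.

Conversely, assume the conditions in part (3), and let $\nu$ be as in Definition \ref{def:average}. If $\nu$ is $(S,\frac12)$-accurate at $b$, then the $S$-pattern at $b$ occurs in a member of $\Omega_X$, and hence in $X$. Thus $B$ has an isolated defect. By Proposition \ref{prop:ideal}, $J=\K(\eb)$ and $B$ has property A over $X$. So $\ker\pi=\K(\eb)$ by Theorem \ref{thm:local}.

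Let $\Phi$ be given by Lemma \ref{lem:tocp}. For $a\in\calr$ the operator $\Phi(a^X)-a^B$ is a finite sum of terms $\phi\,T^B_g$, where $\phi$ is multiplication by an $H$-invariant function vanishing at infinity on $H\backslash B$. It therefore lies in $\K(\eb)$. By continuity $\Phi$ takes values in $\crho(B)$ and is a section of $\pi$.
\end{proof}

We now recover the theorem of \cite{BNW}. Let $B\subsetneq X$, and suppose that $H$ lies in the left stabiliser $K$ of $X$. The set $B$ is \emph{relatively deep} if each coset $Kx\subseteq X$ contains points of $B$ at arbitrarily large distance from $X\setminus B$. It is \emph{relatively $H$-almost invariant} if each set $(Bg\setminus B)\cap X$ is $H$-finite and $B$ is \emph{co-separable}, meaning that some finite set $F'$ meets $B\triangle gB$ for every $g\notin H$.

\begin{corollary}\label{cor:BNW}
Let $B\subsetneq X$ be relatively deep, with $H\leq K$, and suppose that each $(Bg\setminus B)\cap X$ is $H$-finite. Then either $\pi$ is an isomorphism, or \eqref{ext} is exact and semisplit. If $B$ is co-separable then the second alternative holds.
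\end{corollary}

\begin{proof}
By deepness, each pattern of $X$ occurs in $B$ at points arbitrarily far from $X\setminus B$. In particular $X\prec B$. The sets $\{b\in B\mid bg\in X\setminus B\}$ are $H$-finite, so the constant map $\nu_b=\delta_X$ satisfies Definition \ref{def:average}. The alternatives correspond to the absence or presence of a defect.

If $B$ is co-separable, fix $b\in B$ and a window $F\supseteq b^{-1}F'$. The $F$-pattern at $b$ occurs in $B$ only on $Hb$. All points of $Hb$ are at the same distance from $X\setminus B$, so this pattern is a defect.
\end{proof}

\section{Non-exact groups}

In this section we prove parts (1) and (2) of Theorem \ref{thm:examples}. If $B$ and $X$ lie in a subgroup of $\Gamma$, then so does $H$, and the operators $T^B_g,T^X_g$ vanish for $g$ outside the subgroup. It therefore suffices to construct examples in a subgroup. Exactness and amenability pass to increasing unions, so here and in Section \ref{sec:nonamenable} we may take $\Gamma$ to be finitely generated, with a word metric. We write $\Sigma_r$ for the closed ball of radius $r$ about $e$.

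\subsection{Sparse unions}
An \emph{$R$-sparse union} of non-empty finite sets $C_1,C_2,\dots$ is a set $\bigcup\gamma_nC_n$ whose \emph{pieces} $\gamma_nC_n$ satisfy $d(\gamma_mC_m,\gamma_nC_n)>R+n$ for $m<n$. Such unions exist in every infinite group. We write $\norm{\cdot}_\ess$ for the norm modulo the compact operators.

\begin{lemma}\label{lem:sparse}
Let $X$ be an $R$-sparse union, and let $X_k$ be the union of its first $k$ pieces. Let $A_1,A_2,\dots$ be non-empty finite sets, and let $B$ be an $R$-sparse union of $X_1,A_1,X_2,A_2,\dots$. Then
\[
\norm{a^B}_\ess=\max\{\norm{a^X},\ \limsup_n\norm{a^{A_n}}\}\qquad(a\in\calr),
\]
and $X\prec B$. If every pattern occurring in infinitely many $A_n$ occurs in $X$, then each $B\setminus B_F$ is finite. If in addition $\pi$ is not injective, then $B$ has an isolated defect, $H$ is finite, and $\K(\eb)$ consists of all compact operators on $\ell^2(B)$ commuting with $H$.
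\end{lemma}

\begin{proof}
On a sparse union, $a$ acts as the direct sum of one finite matrix and its actions on all sufficiently late pieces. So its essential norm is the upper limit of its norms on the pieces, and likewise $\norm{a^{X_k}}\to\norm{a^X}$. This proves the formula, and $X\prec B$ by Proposition \ref{prop:map}.

Under the second hypothesis the formula shows that the projection of each defect is compact, so the defect occurs finitely often. If $\pi$ is not injective then a defect exists. The group $H$ acts freely on its occurrences, so is finite. Averaging finite matrices over $H$ gives the description of $\K(\eb)$.
\end{proof}

Now let $\Gamma$ be non-exact. We regard each subset of $\Gamma$ as a graph, joining distinct points at distance at most $3$. Degrees are bounded by $D=|\Sigma_3|$. For $U\subseteq A$ let $\partial_AU$ be the set of edges from $U$ to $A\setminus U$.

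Fix a generator $s\neq e$ and a maximal set $N$ with $N\cap Ns=\emptyset$. Every point of $\Gamma$ is within distance $1$ of $N$, so the graph $N$ is quasi-isometric to $\Gamma$ and does not have property A. Elek \cite[Theorem 1]{Elek} proved that a bounded degree graph has property A if it is uniformly locally amenable. This means that for every $\epsilon>0$ there is an $n$ such that each non-empty finite subgraph contains a non-empty set $U$ of at most $n$ vertices, of which at most $\epsilon|U|$ have a neighbour in the subgraph outside $U$. Passing to induced subgraphs only enlarges boundaries. We therefore obtain $\epsilon\in(0,1)$ and non-empty finite sets $A_n\subseteq N$ such that
\begin{equation}\label{eq:expansion}
|\partial_{A_n}U|\geq\epsilon|U|\qquad\text{whenever }U\subseteq A_n,\ |U|\leq n.
\end{equation}

We recall the co-area inequality. If $f\geq0$ is a function on a finite graph $A$, and $|\partial_AU|\geq\epsilon|U|$ for all subsets $U$ of its support, then integrating over level sets gives
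\begin{equation}\label{eq:coarea}
\sum_{\text{edges }xy}|f(x)-f(y)|\geq\epsilon\sum_xf(x).
\end{equation}
For $f=|\xi|^2$ the Cauchy--Schwarz inequality turns this into Cheeger's inequality, $\sum_{\text{edges }xy}|\xi(x)-\xi(y)|^2\geq\frac{\epsilon^2}{2D}\norm{\xi}^2$.

\subsection{Failure of exactness}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
We build $X$ from small patches of the $A_n$, marking the places where a patch has been cut out. For a non-empty $U\subseteq A_n$ with $|U|\leq n$, let $U'$ be the set of points of $U$ adjacent to $A_n\setminus U$, and put $C(n,U)=U\sqcup U's$. Let $X$ be a $3$-sparse union of all these sets, each repeated infinitely often. Form $B$ as in Lemma \ref{lem:sparse}, with $R=3$.

Let $F$ be a window, $n\geq|F\Sigma_4|$ and $x\in A_n$. Put $U=A_n\cap xF\Sigma_4$. If $u\in U$ and $us\in xF$, then all neighbours of $u$ in $A_n$ lie in $U$, so $u\notin U'$. Hence $C(n,U)$ agrees with $A_n$ on $xF$. Thus every pattern occurring in infinitely many $A_n$ occurs in $X$.

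Consider the self-adjoint element
\[
\Delta=\sum_{g\in\Sigma_3}(t_gt_g^*-t_g)+t_st_s^*+t_s^*t_s.
\]
The first sum acts as the graph Laplacian. For $C=C(n,U)$ and $\xi\in\ell^2(C)$,
\[
\ip{\Delta^C\xi,\xi}\geq\sum_{\text{edges }xy\text{ of }U}|\xi(x)-\xi(y)|^2+\sum_{x\in U'}|\xi(x)|^2+\sum_{x\in U's}|\xi(x)|^2.
\]
Apply Cheeger's inequality to $\xi|_U$, extended by zero to $A_n$. Each point of $U'$ meets at most $D$ edges leaving $U$, so the first two terms together are at least $c\norm{\xi|_U}^2$, where $c=\epsilon^2/(2D^2)$. Therefore $\Delta^C\geq c$, and so $\Delta^X\geq c$.

On the other hand $A_n\cap A_ns=\emptyset$, so $\Delta^B$ kills the indicator function of the piece of $B$ corresponding to $A_n$, for every $n$. Take a continuous function $f$ with $f(0)=1$ which vanishes on $[c,\infty)$. Then $f(\Delta^B)$ is a non-compact element of $\ker\pi$. By Lemma \ref{lem:sparse}, $B$ has an isolated defect and $\ker\pi\neq\K(\eb)$.
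\end{proof}

\subsection{An exact sequence with no local sections}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
By a diagonal argument we may pass to a subsequence along which $\norm{a^{A_n}}$ converges for every $a\in\calr$. By \eqref{eq:expansion} we may also arrange that
\begin{equation}\label{eq:far}
|\partial_{A_n}U|\geq\epsilon|U|\qquad\text{whenever }U\subseteq A_n,\ |U|\leq|A_m|,\ m<n.
\end{equation}
Let $X$ be a $3$-sparse union of $A_2,A_4,\dots$, and form $B$ as in Lemma \ref{lem:sparse} using $A_1,A_3,\dots$. Since $\lim\norm{a^{A_n}}\leq\norm{a^X}$, we have $\norm{a^B}_\ess=\norm{a^X}$. So $\ker\pi$ is the set of compact operators in $\crho(B)$. The same inequality shows that every pattern occurring in infinitely many $A_n$ occurs in $X$. It suffices to prove that $\pi$ is not locally split, for then it is not injective, and Lemma \ref{lem:sparse} and Proposition \ref{prop:ideal} give $\ker\pi\subseteq\K(\eb)=J\subseteq\ker\pi$.

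Suppose that $\pi$ is locally split, and let $\delta>0$. By Theorem \ref{thm:local} there is a map $\nu$ which is $(\Sigma_3,\delta)$-accurate outside a finite set. In particular it is accurate on some piece $A=\gamma A_n$ of $B$ with $n$ odd. For $Y\in\Omega_X$ put
\[
W(Y)=\{b\in A\mid Y\cap b\Sigma_3=A\cap b\Sigma_3\}.
\]

We claim that $|\partial_AU|\geq\epsilon|U|$ for all $U\subseteq W(Y)$. We may assume that $U$ is connected and, since $A\Sigma_3$ is finite, that $Y$ is a translate of $X$. Then $U$ lies in one piece $A'$ of $Y$, which is a translate of $A_m$ with $m$ even. Points of $U$ have the same neighbours in $A$ and in $A'$, so $\partial_AU=\partial_{A'}U$. Also $|U|\leq\min\{|A_m|,|A_n|\}$ and $m\neq n$. The claim follows from \eqref{eq:far}, applied in the piece with the larger index.

Choose a measure $\mu$ with respect to which the $\nu_b$, $b\in A$, have densities. Let $f_b(Y)$ equal $(d\nu_b/d\mu)(Y)$ if $b\in W(Y)$, and zero otherwise. Then $\norm{f_b}_1\geq1-\delta$, and $\norm{f_b-f_c}_1\leq3\delta$ for adjacent $b,c$. By the claim, \eqref{eq:coarea} applies to $b\mapsto f_b(Y)$ for each $Y$. Integrating over $Y$ gives
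\[
\tfrac32D\delta\,|A|\geq\epsilon(1-\delta)|A|,
\]
which is false for small $\delta$.
\end{proof}

\section{Non-amenable groups}\label{sec:nonamenable}

In an exact group local sections always exist, so an obstruction to global sections must use the equivariance in Proposition \ref{prop:section}. We obtain one by mass transport, as in \cite{BLPS}, along trees which can agree with a member of $\Omega_X$ only on finite subtrees.

\subsection{Labelled graphs and mass transport}
A \emph{labelling} of a graph over a finite set $\Lambda$ assigns to each directed edge a letter in $\Lambda\sqcup\Lambda^{-1}$, with the inverse letter on the reversed edge. It is \emph{reduced} if the edges leaving any vertex have distinct labels.

Osajda \cite[Theorem 2.7]{Osajda} considers finite connected graphs of bounded degree, with girth tending to infinity and diameter at most a constant times the girth. He proves that a subsequence $\Theta_1,\Theta_2,\dots$ has reduced labellings over one finite set $\Lambda$ satisfying a small cancellation condition. We need only the following part of that condition.
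\begin{itemize}
\item[(SC)] For each $n$ there is $\ell_n$ such that no reduced word of length $\ell_n$ labels both a path in $\Theta_n$ and a path in some $\Theta_m$ with $m\neq n$.
\end{itemize}
We apply this to the $(p+1)$-regular graphs of \cite{LPS} with $p=401$, whose girth and diameter are both logarithmic in their size. So from now on the $\Theta_n$ are simple and $D$-regular, where $D=402$. Condition (SC) persists under passage to further subsequences.

Let $Z\subseteq\Gamma$, let $\nu\colon Z\to\Prob(\Omega_X)$, and let $\tree$ be a forest with vertices in $Z$. Let $E\subseteq S$ be windows such that $wE\subseteq vS$ whenever $v,w$ are adjacent. For $Y\in\Omega_X$ let $\tree_Y$ be the subforest spanned by the vertices $v$ with $Y\cap vE=Z\cap vE$. Suppose that the components of every $\tree_Y$ are finite. If $vw$ is an edge of $\tree_Y$, let $\omega_Y(v,w)$ be the proportion of the vertices of its component which are closer in the tree to $w$ than to $v$. Otherwise put $\omega_Y(v,w)=0$. Define
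\[
m(v,w)=\int\omega_Y(v,w)\,d\nu_v(Y)
\]
for adjacent $v,w$, and $m(v,w)=0$ for all other $v,w\in\Gamma$.

\begin{lemma}\label{lem:transport}
We have $\sum_wm(v,w)\leq1$ for every $v$. If $\nu$ is $(S,\frac18)$-accurate at every vertex of $\tree$, then $m(v,w)+m(w,v)\geq\frac34$ for every edge $vw$.
\end{lemma}

\begin{proof}
The branches of a tree at $v$ are disjoint, so $\sum_w\omega_Y(v,w)\leq1$. If $Y$ agrees with $Z$ on $vS$, then $vw$ is an edge of $\tree_Y$ and $\omega_Y(v,w)+\omega_Y(w,v)=1$. Hence $m(v,w)+m(w,v)\geq\frac78-\norm{\nu_v-\nu_w}\geq\frac34$.
\end{proof}

\subsection{Free groups}

\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
We may assume that $\Gamma$ is free on $\Lambda\sqcup\{s\}$. Choose a base vertex in each $\Theta_n$. Let $u$ be a function from a non-empty subset of $\Z$ to the positive integers. Label each edge $(i,i+1)$ of the line $\Z$ by $s$, and attach a copy of $\Theta_{u(i)}$ by its base vertex at each $i$ in the domain of $u$. Call the result $\Theta(u)$. Its labelling is reduced, so its universal cover, based at $0$, is a subtree of the Cayley tree of $\Gamma$.

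Let $Y(u)\subseteq\Gamma$ be the preimage of the vertices of the attached graphs. The fundamental group of $\Theta(u)$ stabilises $Y(u)$ on the left, with one orbit for each such vertex. The $\Sigma_r$-pattern at a point depends only on the labelled ball of radius $r+1$ about its image.

Let $u_n$ be the function $0\mapsto n$. Passing to a subsequence of the graphs, we may assume that for each $F$ the set of $F$-patterns of $Y(u_n)$ is independent of $n$ for large $n$. Put $X=Y(u)$, where $u(2^j)=2j$ for $j\geq1$. Put $B=Y(u')$, where $u'$ is obtained by placing translates of the blocks
\[
u|_{[0,2]},\quad u_1,\quad u|_{[0,4]},\quad u_3,\quad u|_{[0,8]},\quad u_5,\quad\dots
\]
along $\N$, with gaps tending to infinity.

Fix $F$. For large $k$ the $F$-patterns of $B$ over the block $u|_{[0,2^k]}$ are exactly those of $X$ over $[0,2^k]$. Hence $X\prec B$. For large odd $n$ the $F$-patterns over the block $u_n$ are those of $Y(u_n)$, hence those of $Y(u_{2j})$ for large $j$, and so they occur in $X$. Thus $B\setminus B_F$ lies over finitely many vertices, and is $H$-finite.

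For odd $n$ let $\tree\subseteq B$ be a component of the preimage of $\Theta_n$. Take $Z=B$, $E=\{e\}$ and $S=\Sigma_1$. For $Y\in\Omega_X$, a simple path in $\tree_Y$ translates to a path in the Cayley tree with all its vertices in $X$. This has no $s$-edges, so it projects into an even graph $\Theta_m$. By (SC) its length is less than $\ell_n$. So the components of $\tree_Y$ are finite. In particular $B\notin\Omega_X$, so there is a defect. As free groups are exact, \eqref{ext} is exact, and it is locally split by Lemma \ref{lem:A} and Theorem \ref{thm:local}.

Suppose that it is semisplit. The map $\nu^B$ of Proposition \ref{prop:section} is $(S,\frac18)$-accurate on some $B_F$, which contains $\tree$ when $n$ is large. By equivariance, $m$ is invariant under the deck group of $\tree\to\Theta_n$, and so descends to the directed edges of $\Theta_n$. Summing the inequalities of Lemma \ref{lem:transport} over this finite graph gives $\frac34\cdot\frac D2\leq1$, a contradiction.
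\end{proof}

\subsection{The general case}
When there is no free subgroup we use a random forest instead. It must be sparse enough to be recorded, with its labels, in a subset of $\Gamma$. The following lemma is proved in Appendix \ref{app:forest}.

\begin{lemma}\label{lem:forest}
Let $\Gamma$ be finitely generated and non-amenable. There is an integer $C$ such that for each integer $R\geq1$ there is a random forest $\tree$ with vertices in $\Gamma$, whose law is invariant under left translation, and which satisfies:
\begin{enumerate}
\item distinct vertices are more than $R$ apart, adjacent vertices are at most $CR$ apart, and degrees are at most $D$;
\item $\mathbb E\deg_\tree(e)\geq3\,\mathbb P(e\in\tree)>0$, where a point outside $\tree$ has degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:examples}(4)]
We first describe the encoding. Let $R=4r$, where $r$ is large. Call a labelled forest \emph{admissible} if it satisfies Lemma \ref{lem:forest}(1). The \emph{type} $\tau(v)$ of a vertex is the set of pairs $(v^{-1}w,\text{label of }vw)$, where $w$ runs over its neighbours. There are at most $(1+2|\Lambda||\Sigma_{CR}|)^D$ types, a number at most exponential in $r$.

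Put $k=|\Sigma_r|$. There are $2^{k-1}$ sets $Q$ with $e\in Q\subseteq\Sigma_r$. If $\gamma Q=Q$ with $\gamma\neq e$, then $\gamma\in\Sigma_r$ and $Q$ is a union of $\langle\gamma\rangle$-orbits, each with at least two points. So at most $k2^{k/2}$ of the sets have non-trivial stabiliser. Each set has at most $k$ left translates containing $e$. Since $\Gamma$ is non-amenable, $k$ grows exponentially in $r$. We can therefore fix $r$ and choose such a set $Q_\tau$ for each type, so that $\gamma Q_\tau=Q_{\tau'}$ only when $\gamma=e$ and $\tau=\tau'$.

The \emph{code} of an admissible forest is $[\tree]=\bigcup_vvQ_{\tau(v)}$. The sets in this union have diameter at most $2r$ and are more than $2r$ apart. Consequently
\begin{equation}\label{eq:decode}
v^{-1}[\tree]\cap\Sigma_{2r}=Q_\tau\quad\Longleftrightarrow\quad v\text{ is a vertex of }\tree\text{ of type }\tau.
\end{equation}

Next we define $X$ and $B$. An \emph{immersion} is a locally injective graph morphism preserving labels. Passing to a subsequence, we may assume that for each $j$ the set of labelled trees with at most $j$ vertices which immerse in $\Theta_n$ is independent of $n$ for large $n$. Call an admissible forest \emph{even} if each component immerses in some $\Theta_m$ with $m$ even. Let $X$ be an $R$-sparse union of the codes of all non-empty finite even forests, each repeated infinitely often. Then $X$ is itself the code of an even forest. Let $B$ be a sparse union of all non-empty finite sets, each repeated infinitely often. Every pattern occurs in $B$, so $X\prec B$ and $\Omega_B=\{0,1\}^\Gamma$.

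Suppose that $\pi$ is semisplit. Put $E=\Sigma_{2r}$ and $S=\Sigma_{CR+2r}$. Let $\nu^Z$ and $F$ be given by Proposition \ref{prop:section} with $\delta=\frac18$, and let $n$ be large and odd.

Take the random forest $\tree$ of Lemma \ref{lem:forest}, and map its components independently into $\Theta_n$ as follows. Send a root to a uniformly random vertex. Proceeding outwards, send the children of each vertex, by a uniformly random injection, to the neighbours of its image other than the image of its parent. As $\Theta_n$ is regular, the restriction to any finite subtree containing the root is uniform among locally injective morphisms. So the law does not depend on the roots. Pulling back the labels makes $\tree$ an invariant random admissible forest. Put $Z=[\tree]$.

We check that $Z_F=Z$. Given $z\in Z$, let $\tree'$ consist of the vertices of $\tree$ in $zF\Sigma_r$, the edges meeting them, and the endpoints of those edges. Then $[\tree']$ agrees with $Z$ on $zF$. Also $\tree'$ has at most $(D+1)|F\Sigma_r|$ vertices, so it is even if $n$ was chosen large enough. Hence the $F$-pattern at $z$ occurs in $X$.

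We check also that $\tree_Y$ has finite components for $Y\in\Omega_X$. Given a simple path in $\tree_Y$, some translate of $X$ agrees with $Z$ on $vE$ for all its vertices $v$. By \eqref{eq:decode} the same labelled path lies in an even forest. Its label is therefore a reduced word read both in $\Theta_n$ and in an even $\Theta_m$. By (SC) it has length less than $\ell_n$.

Lemma \ref{lem:transport} thus applies to $\nu^Z$. By Proposition \ref{prop:section}, $m$ is an equivariant Borel function of the labelled forest. So $\mathbb E\,m(w,e)=\mathbb E\,m(e,w^{-1})$, and
\[
\tfrac34\,\mathbb E\deg_\tree(e)\leq\sum_w\mathbb E\big(m(e,w)+m(w,e)\big)=2\,\mathbb E\sum_wm(e,w)\leq2\,\mathbb P(e\in\tree).
\]
This contradicts Lemma \ref{lem:forest}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
The assertions about exactness follow from the main theorem, Lemma \ref{lem:A}, Theorem \ref{thm:local}, and parts (1) and (2) of Theorem \ref{thm:examples}.

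Suppose that $\Gamma$ is amenable. The nuclear algebra $C(\Omega_X)\rtimes\Gamma$ acts on $\ell^2(\Gamma)$, with $\Gamma$ acting by the right regular representation and $f$ by multiplication by $y\mapsto f(y^{-1}X)$. The image contains the projection onto $\ell^2(X)$, and the corresponding corner is $\crho(X)$. So $\crho(X)$ is separable and nuclear, and $\pi$ is semisplit by the Choi--Effros lifting theorem \cite{CE}. The converse is Theorem \ref{thm:examples}(4).
\end{proof}

\appendix
\section{Sparse random forests}\label{app:forest}

We construct the forest by percolation, using a high power of a random walk to make cycles rare. The idea of taking powers to reduce the spectral radius in percolation is due to Pak and Smirnova-Nagnibeda \cite{PS}.

\begin{proof}[Proof of Lemma \ref{lem:forest}]
Let $\mu_0$ be the uniform measure on the symmetric generating set. By Kesten's theorem, convolution by $\mu_0$ on $\ell^2(\Gamma)$ has norm $\lambda_0<1$. Put $\theta=(100|\Sigma_R|)^{-1}$. Balls grow at most exponentially, so there is an integer $C$, independent of $R$, with $\lambda:=\lambda_0^{CR}\leq\theta/100$. The measure $\mu=\mu_0^{*CR}$ is symmetric, is supported in $\Sigma_{CR}$, and satisfies $\mu^{*j}(g)\leq\lambda^j$ for all $g$ and $j$.

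Let $W$ contain each point of $\Gamma$ independently with probability $\theta$. Join each pair $x,y\in W$ with $d(x,y)>R$ independently with probability $4\mu(x^{-1}y)/\theta$, which is less than $1$. In the resulting invariant random graph the expected degree of $e$ is
\[
4\theta(1-\mu(\Sigma_R))\geq4\theta(1-\lambda|\Sigma_R|)\geq3.9\,\theta.
\]

Condition on a given pair $xy$ being an edge. The probability that it lies on a cycle is at most the expected number of simple paths from $x$ to $y$ of length at least $2$. This is at most
\[
\sum_{j\geq2}\theta^{j-1}(4/\theta)^j\mu^{*j}(x^{-1}y)\leq\theta^{-1}\sum_{j\geq2}(4\lambda)^j<0.01.
\]
The expected number of other edges at $x$ is at most $4$, so $x$ has degree greater than $D$ with probability at most $4/D<0.01$. The probability that another point of $W$ lies within distance $R$ of $x$ is at most $\theta|\Sigma_R|=0.01$. The same two bounds hold at $y$.

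Delete every edge for which one of these five events occurs, and let $\tree$ consist of the remaining edges and their endpoints. This is an invariant random forest satisfying (1). Moreover $\mathbb P(e\in\tree)\leq\theta$, while $\mathbb E\deg_\tree(e)\geq0.95\cdot3.9\,\theta>3\theta$. This proves (2).
\end{proof}

\end{document}
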